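\documentclass{llncs}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath}

\newcommand{\tr}[1]{\stackrel{#1}{\longrightarrow}}
\newcommand{\Ta}{\Longrightarrow}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\norm}{\mathtt{norm}}
\newcommand{\src}{\mathtt{src}}
\newcommand{\tgt}{\mathtt{tgt}}
\newcommand{\zero}{\mathtt{zero}}
\newcommand{\nxt}{\mathtt{next}}
\newcommand{\get}{\mathsf{get}}
\newcommand{\putt}{\mathsf{put}}
\newcommand{\col}{\mathsf{col}}
\newcommand{\Red}{\mathsf{Red}}
\newcommand{\Triv}{\mathsf{Triv}}

\title{Branching Regularity on Normed $\mathrm{BPP}$ Is Undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Branching bisimilarity is decidable both on normed BPA and on normed BPP. On normed BPA one can also decide regularity, that is, whether a process is branching bisimilar to some finite-state process. We prove that on normed BPP regularity is undecidable, and in fact $\Sigma^0_1$-complete. It follows that no computable function bounds the size of the smallest finite-state equivalent of a regular process. The proof also shows that a finite base of branching bisimilarity, which exists for every system, cannot be computed.

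One step of our proof parallels an observation behind He's polynomial time algorithm for totally normed BPA. A prime decomposition has no state-preserving silent transition, so an equation involving it can be tested one transition at a time. We show that in the commutative setting a similar test can be programmed to run a counter machine in bounded memory. The powers of a constant then become equivalent exactly when they supply enough memory for the machine to halt.
\end{abstract}

\section{Introduction}

Basic parallel processes (BPP) are the commutative counterpart of basic process algebra (BPA). They correspond to Petri nets in which every transition consumes one token, and they are among the simplest models of concurrency with infinitely many states. Christensen, Hirshfeld and Moller~\cite{CHM93} proved that strong bisimilarity is decidable on BPP. The problem is $\mathrm{PSPACE}$-complete~\cite{Srba03a,Jancar03}. In the normed case it is solved in polynomial time by refining decomposition bases~\cite{HJM96}.

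Equivalence checking has a standard companion, \emph{regularity checking}, which asks whether a process is equivalent to some finite-state process. For strong bisimilarity this question is well understood. It is $\mathrm{PSPACE}$-complete on BPP~\cite{Srba03a,Kot05}, polynomial on normed BPP~\cite{Kucera96}, and decidable even on Petri nets~\cite{JE96}.

Silent actions make the question harder. Weak regularity is undecidable on Petri nets~\cite{JE96}. On BPP, Srba~\cite{Srba03b} proved it $\mathrm{PSPACE}$-hard and left its decidability open; see also the survey~\cite{KJ06} and the recent discussion in~\cite{GP26}. Branching bisimilarity~\cite{GW96} has proved more amenable to algorithms. Czerwi\'nski, Hofman and Lasota~\cite{CHL11} showed that it is decidable on normed BPP, and Fu~\cite{Fu13} did the same for normed BPA. It is undecidable on the normed models above these two in the hierarchy of process rewrite systems~\cite{YFHHT14}. On normed BPA, Fu also proved that branching regularity is decidable. Both problems on that model are now known to be in $\mathrm{EXPTIME}$~\cite{HH15,YHH17}.

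Branching regularity on normed BPP is the case left over by these results. To our knowledge, neither an algorithm nor a lower bound beyond $\mathrm{PSPACE}$ has been published for it, even without normedness. The analogy with BPA suggests that it should be decidable. Moreover, the usual source of lower bounds, a reduction from equivalence checking~\cite{Srba03b}, cannot give undecidability here, because equivalence is decidable. We prove that the answer is nevertheless negative.

\begin{theorem}\label{thm:main}
Branching regularity on normed $\mathrm{BPP}$ is $\Sigma^0_1$-complete. It is undecidable even for systems that have no infinite sequence of silent transitions and in which all constants but one have norm zero.
\end{theorem}

We know of no other class in that hierarchy on which a bisimilarity is decidable while its regularity problem is not. On totally normed BPP, which forbids only the rules $X\tr{\tau}\epsilon$, regularity is easily decided in polynomial time (Corollary~\ref{cor:upper}).

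One step of the proof parallels an observation of He~\cite{He14}. His algorithm for totally normed BPA repeatedly tests candidate equations between a constant and a prime decomposition. The definition of branching bisimilarity allows a transition to be answered after a long silent sequence. He observed that a prime decomposition has no state-preserving silent transition, so that its answer is a single transition. This turns refinement into a local test. Our reduction involves a similar local test, and we choose the rules so that the test carries out a computation. The argument has four stages.

\begin{itemize}
\item We reduce regularity to the question whether $X^{j+1}\simeq X^j$ for some $j$, where $X$ is a constant that can be produced unboundedly often.
\item We turn a Minsky machine into a machine that only moves tokens around. The new machine has an infinite run, on some number of tokens, exactly when the Minsky machine halts.
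\item We represent its tokens by constants called places, and its states by idempotent constants called flags. One round of the test for the equation ``this marking absorbs this flag'' performs one step of the machine.
\item The places must have norm zero, or their powers could never collapse. Hence they can disappear silently, and it is not clear that they count anything. We prove that they behave like primes up to the size of the smallest marking that absorbs a flag nontrivially. An analogue of He's observation holds up to that size, and this is enough to extract an infinite run.
\end{itemize}

Several other ingredients have precedents. Constants absorbed by their context are central to the work on normed BPA~\cite{Fu13,CJ15}, and Huang and Yin~\cite{HY17} store information in them to prove lower bounds. Letting the answering side choose the next state is a form of Defender's forcing~\cite{JS08}. Restarting a machine on a fixed supply of tokens is the method of Mayr~\cite{Mayr03} for lossy counter machines. The undecidability proof below is self-contained.

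Section~\ref{sec:pre} fixes the notation. Section~\ref{sec:finite} relates regularity to the powers of constants. The reduction is described in Section~\ref{sec:reduction}. Section~\ref{sec:test} studies the test, and Section~\ref{sec:correct} uses it to prove the reduction correct. Section~\ref{sec:remark} discusses consequences and limitations.

\section{Preliminaries}\label{sec:pre}

\subsubsection{Basic Parallel Processes}
A $\mathrm{BPP}$ system consists of a finite set $\bC$ of constants, a finite set of actions, and a finite set $\Delta$ of rules $X\tr{\ell}\gamma$. The action $\tau$ is \emph{silent} and all others are \emph{visible}. \emph{Processes}, including the right sides of rules, are finite multisets of constants. We write them multiplicatively, with $\epsilon$ for the empty process, and denote the set of processes by $\bC^\oplus$. A rule $X\tr{\ell}\gamma$ gives the transitions $\alpha X\tr{\ell}\alpha\gamma$ for all $\alpha$. A sequence of zero or more silent transitions is written $\Ta$.

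We write $\alpha(X)$ for the number of copies of $X$ in $\alpha$, and $|\alpha|$ for the total number of copies of constants. If $\alpha(X)>0$, we write $X\in\alpha$, and $\alpha/X$ is $\alpha$ with one copy of $X$ removed. The notation $\alpha\mid\beta$ means that $\beta=\alpha\gamma$ for some $\gamma$. A set of constants is identified with the product of its elements.

\subsubsection{Branching Bisimilarity}

\begin{definition}
A symmetric relation $\mathcal R$ is a \emph{branching bisimulation} if, for all $\alpha\mathrel{\mathcal R}\beta$ and $\alpha\tr{\ell}\alpha'$, one of the following holds:
\begin{enumerate}
\item $\ell=\tau$ and $\alpha'\mathrel{\mathcal R}\beta$;
\item there are $\beta'',\beta'$ with $\beta\Ta\beta''\tr{\ell}\beta'$, $\alpha\mathrel{\mathcal R}\beta''$ and $\alpha'\mathrel{\mathcal R}\beta'$.
\end{enumerate}
The union of all branching bisimulations is denoted by $\simeq$.
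\end{definition}

In the first case we say that the answer is \emph{empty}. The relation $\simeq$ is an equivalence~\cite{GW96,Basten96}, and on BPP it is a congruence: $\alpha\simeq\beta$ implies $\alpha\gamma\simeq\beta\gamma$. By induction, if $\alpha\simeq\beta$ and $\alpha\Ta\alpha'$, then $\beta\Ta\beta'\simeq\alpha'$ for some $\beta'$. We also need the Computation Lemma of van Glabbeek and Weijland.

\begin{lemma}[\cite{GW96}]\label{lem:comp}
Suppose that $\alpha\Ta\beta\Ta\gamma$ and $\alpha\simeq\gamma$. Then $\alpha\simeq\beta$.
\end{lemma}

\subsubsection{Norm}
A system is \emph{normed} if every constant can reach $\epsilon$. It is \emph{totally normed} if, in addition, it has no rule $X\tr{\tau}\epsilon$. In a normed system, $\norm(\alpha)$ is the least number of visible actions on a path from $\alpha$ to $\epsilon$. The norm is additive. It is preserved by $\simeq$, because a path from $\alpha$ to $\epsilon$ is matched, with the same visible actions, by a path to some $\beta'\simeq\epsilon$, and then $\beta'\Ta\epsilon$.

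\begin{theorem}[Czerwi\'nski, Hofman and Lasota~\cite{CHL11}]\label{thm:chl}
Given a normed $\mathrm{BPP}$ system and processes $\alpha,\beta$, it is decidable whether $\alpha\simeq\beta$.
\end{theorem}

This theorem is used only for the upper bound in Theorem~\ref{thm:main} and for Corollary~\ref{cor:size}.

\subsubsection{Regularity}
A process is \emph{regular} if it is branching bisimilar to a state of a finite transition system. Equivalently, the processes reachable from it lie in finitely many $\simeq$-classes. Our problem is the following.

\begin{center}\small
\begin{tabular}{|rp{9cm}|}\hline
Problem: & \textsc{Branching Regularity on Normed BPP}\\
Instance: & A normed BPP system and a process $\alpha$.\\
Question: & Is $\alpha$ regular?\\\hline
\end{tabular}
\end{center}

\section{Finite Representations}\label{sec:finite}

\subsection{Saturating Constants}

Call a constant $X$ \emph{saturating} if $X^{j+1}\simeq X^j$ for some $j$. By congruence, $X^k\simeq X^j$ then holds for all $k\ge j$. Call $X$ \emph{unbounded from} $\alpha$ if the processes reachable from $\alpha$ contain arbitrarily many copies of $X$.

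\begin{example}
With the rules $X\tr{a}X$ and $X\tr{\tau}\epsilon$ we have $XX\simeq X$. This is the idempotent process that He~\cite{He14} uses to show the failure of unique decomposition. With the rules $Y\tr{a}\epsilon$ and $Y\tr{\tau}\epsilon$, the process $Y^k$ can perform $a$ at most $k$ times. So $Y$ has norm zero but is not saturating.
\end{example}

\begin{proposition}\label{prop:sat}
In a normed system, $\alpha$ is regular if and only if every constant that is unbounded from $\alpha$ is saturating.
\end{proposition}

\begin{proof}
Suppose that $\alpha$ is regular and $X$ is unbounded from $\alpha$. By normedness, $\alpha$ reaches $X^k$ for every $k$. Hence $X^j\simeq X^k$ for some $j<k$. Comparing norms gives $\norm(X)=0$, so $X^k\Ta X^{j+1}\Ta X^j$. By Lemma~\ref{lem:comp}, $X^{j+1}\simeq X^j$.

Conversely, suppose that all unbounded constants are saturating. By congruence, every reachable process is equivalent to one in which all multiplicities are below a fixed bound. There are finitely many such processes. \qed
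\end{proof}

\begin{corollary}\label{cor:upper}
Regularity is in $\Sigma^0_1$ on normed $\mathrm{BPP}$, and it is decidable in polynomial time on totally normed $\mathrm{BPP}$.
\end{corollary}

\begin{proof}
The unbounded constants can be read off the coverability tree~\cite{KM69}. For each of them, search for an exponent $j$ using Theorem~\ref{thm:chl}. This proves the first claim.

In a totally normed system every constant has positive norm, so none is saturating. Thus $\alpha$ is regular exactly when it reaches finitely many processes. This has a familiar test (cf.~\cite{Kucera96}). Draw an edge from $X$ to $Y$ if $Y$ occurs in the right side of a rule of $X$, and keep the part of the graph reachable from the constants of $\alpha$. If a cycle uses a rule whose right side has size at least two, then repeating the cycle produces arbitrarily large processes. Otherwise, let $d$ bound the sizes of right sides, and give $X$ the weight $(d+1)^k$, where $k$ counts the vertices reachable from $X$, including $X$. No transition increases the total weight, so finitely many processes are reachable. \qed
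\end{proof}

\subsection{Bases}

A \emph{base} of $\simeq$ is a finite set of equations between processes that generates $\simeq$ as a congruence. By R\'edei's theorem~\cite{Redei65}, every congruence on a finitely generated commutative monoid is finitely generated. So every BPP system has a base. The decomposition bases computed in~\cite{HJM96} for normed systems without silent actions are a special case. We shall see that in general no base can be computed.

\section{Description of the Reduction}\label{sec:reduction}

We reduce from the halting problem of Minsky machines~\cite{Minsky67}. Such a machine $M$ has two counters, an initial location $s_0$, a halting location $s_{\mathrm h}$, and finitely many instructions $(s,\mathit{op},s')$. The operation $\mathit{op}$ is $\mathtt{inc}_i$, $\mathtt{dec}_i$ or $\mathtt{test}_i$ with $i\in\{1,2\}$. A decrement needs a positive counter, and a test needs a zero counter. No instruction leaves $s_{\mathrm h}$. The machine \emph{halts} if it can reach $s_{\mathrm h}$ from $s_0$ with both counters initially zero.

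By adding two instructions, we may assume that a unique instruction $r_0$ leaves $s_0$, and that every path from $s_0$ to $s_{\mathrm h}$ begins with $\mathtt{test}_1$ and $\mathtt{test}_2$. A run from $s_0$ to $s_{\mathrm h}$ therefore necessarily starts with zero counters.

\subsection{Transfer Machines}

A \emph{transfer machine} has a finite set $\bZ$ of \emph{places} and a finite set $Q$ of \emph{states}. Each state $q$ comes with two distinct places $\src(q)$ and $\tgt(q)$, a set of places $\zero(q)$, and a set of states $\nxt(q)$ that contains $q$. A \emph{marking} is an element $m$ of $\bZ^\oplus$. We refer to its copies of places as \emph{tokens}. There is a step
\[
(m,q)\;\to\;\bigl((m/\src(q))\cdot\tgt(q),\;q'\bigr)
\]
whenever $\src(q)\in m$, no place of $\zero(q)$ occurs in $m$, and $q'\in\nxt(q)$. Steps preserve $|m|$. We require $q\in\nxt(q)$ because the BPP simulation will always allow a state to be repeated.

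From $M$ we build a transfer machine with five places: a supply $U$, counters $C_1,C_2$, a dump $D$, and a buffer $B$. It has states $\get_r$ and $\putt_r$ for each instruction $r=(s,\mathit{op},s')$, and a collecting state $\col_Z$ for each place $Z\ne U$. Their data are as follows.

\begin{center}\small
\begin{tabular}{|l|c|c|c|}\hline
state & $\src$ & $\tgt$ & $\zero$\\\hline
$\get_r$, for $\mathit{op}=\mathtt{inc}_i$ & $U$ & $B$ & $\{B\}$\\
$\get_r$, for $\mathit{op}=\mathtt{dec}_i$ & $C_i$ & $B$ & $\{B\}$\\
$\get_r$, for $\mathit{op}=\mathtt{test}_i$ & $U$ & $B$ & $\{B,C_i\}$\\
$\putt_r$, for $\mathit{op}=\mathtt{inc}_i$ & $B$ & $C_i$ & $\emptyset$\\
$\putt_r$, otherwise & $B$ & $D$ & $\emptyset$\\
$\col_Z$ & $Z$ & $U$ & $\emptyset$\\\hline
\end{tabular}
\end{center}

Besides the state itself, the sets $\nxt$ contain the following states.
\begin{itemize}
\item $\nxt(\get_r)$ contains $\putt_r$.
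\item $\nxt(\putt_r)$ contains $\get_{r'}$ for every instruction $r'$ leaving $s'$. If $s'=s_{\mathrm h}$, it contains all collecting states.
\item $\nxt(\col_Z)$ contains all collecting states and $\get_{r_0}$.
\end{itemize}

\begin{lemma}\label{lem:machine}
\begin{enumerate}
\item If some configuration $(m,q)$ has an infinite run, then $M$ halts.
\item If $M$ halts, there is $h\ge1$ with the following property. For every marking $m$ with $|m|=h$ there is a state $q$ such that $(m,q)$ has an infinite run.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Consider an infinite run. After a step taken in state $\get_r$, the buffer holds exactly one token. So the next step is taken in $\putt_r$. It empties the buffer and cannot be repeated. Call these two steps a \emph{pair}. A pair acts on $C_1,C_2$ exactly as $r$ acts on the counters.

The run may begin with some steps in a state $\putt_r$, finitely many since each removes a token from $B$. After that it consists of pairs and collecting steps. Each pair moves a token from $U$ to $C_i$, from $U$ to $D$, or from $C_i$ to $D$. So only finitely many pairs can occur in a row. Each collecting step adds a token to $U$, so only finitely many of these can occur in a row. Hence the run contains a nonempty block of pairs between two collecting steps. This block is a run of $M$ from $s_0$ to $s_{\mathrm h}$.

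2. Let $h$ be the length of a halting run. From $(U^h,\get_{r_0})$ this run can be simulated, since each pair takes at most one token from $U$. At the end $D$ is nonempty, because of the initial tests, and any collecting state may be chosen. From any marking of size $h$ other than $U^h$, and a suitable collecting state, collecting steps lead to $(U^h,\get_{r_0})$. Thus $(U^h,\get_{r_0})$ lies on a cycle, and both kinds of marking have the required run. \qed
\end{proof}

\subsection{Flags and Moves}

The \emph{flags} are the states together with one new symbol for each place:
\[
\bF\;=\;Q\cup\{p_Z : Z\in\bZ\}.
\]
The flag $p_Z$ stands for the assertion that $Z$ occurs in the marking.

A \emph{move} is a tuple $\mu=(t,Z,\gamma,S)$ with $t\in S\subseteq\bF$, $Z\in\bZ$, and $\gamma$ either $\epsilon$ or a place other than $Z$. Informally, while the flag is $t$, an attacker may replace a token $Z$ by $\gamma$, and a defender then chooses the next flag from $S$. We use exactly the following moves:
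\[
\begin{array}{l@{\quad}l@{\quad}l}
\text{(M1)} & (q,\ \src(q),\ \tgt(q),\ \nxt(q)) & \text{for } q\in Q;\\[2pt]
\text{(M2)} & (q,\ Z,\ \epsilon,\ Q) & \text{for } q\in Q,\ Z\in\zero(q);\\[2pt]
\text{(M3)} & (q,\ Z,\ \epsilon,\ Q\cup\{p_{\src(q)}\}) & \text{for } q\in Q,\ Z\in\bZ\setminus\{\src(q)\};\\[2pt]
\text{(M4)} & (p_{Y},\ Z,\ \epsilon,\ Q\cup\{p_{Y}\}) & \text{for distinct } Y,Z\in\bZ.
\end{array}
\]

Move (M1) performs a step. Move (M2) objects to a token that should be absent, and (M3) and (M4) object to a missing source token. Every objection destroys a token, and afterwards the defender may restart in any state. On a large marking she can afford this. On a smallest marking from which she survives, she cannot.

\subsection{The BPP System}

A set $H\subseteq\bF$ is \emph{admissible} for the move $(t,Z,\gamma,S)$ if
\[
H\cap S\ne\{t\}.
\]
The system $\Delta_M$ has as constants the places, the flags, and one more constant $I$. Its visible actions are $c$, one action $b_t$ for each flag $t$, and one action $a_\mu$ for each move $\mu$. Its rules are shown in Fig.~\ref{fig:rules}.

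\begin{figure}[ht]
\begin{center}
\begin{tabular}{|l@{\quad}l@{\quad}l|}\hline
(R1) & $t\tr{\tau}\epsilon$, \quad $t\tr{b_t}t$ & for $t\in\bF$\\[2pt]
(R2) & $Z\tr{b_t}Z$ & for $Z\in\bZ$, $t\in\bF$\\[2pt]
(R3) & $Z\tr{\tau}H$ & for $Z\in\bZ$, $H\subseteq\bF$\\[2pt]
(R4) & $Z\tr{a_\mu}\gamma H$ & for $\mu=(t,Z,\gamma,S)$, $H$ admissible for $\mu$\\[2pt]
(R5) & $Z\tr{a_\mu}Z\gamma H$ & for $\mu=(t,Z,\gamma,S)$, $H$ admissible for $\mu$\\[2pt]
(R6) & $I\tr{c}IU$, \quad $I\tr{c}\epsilon$ & \\\hline
\end{tabular}
\end{center}
\caption{The rules of $\Delta_M$}\label{fig:rules}
\end{figure}

The system is computable from $M$. It is normed: places and flags have norm zero, and $I$ has norm one. Every silent transition either removes a place or removes a flag while keeping the places. Hence every silent sequence is finite.

To see the purpose of admissibility, compare $mt$ with $m$. The former can use (R4) with $H=\emptyset$ and reach $m't$, where $m'=(m/Z)\gamma$. The latter cannot answer with $H=\{t\}$. It can leave $t$ unmatched, or it can produce $t$ together with another flag $t'\in S$, which is then unmatched. Thus the difference between the two processes carries the current flag, and their common part carries the marking.

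Rules (R3) and (R5) are there to allow saturation. The first gives places norm zero. The second lets $Z^j$ imitate a transition of $Z^{j+1}$ without losing a token. The main task will be to show that these two rules do not spoil the simulation.

\section{The Refinement Test}\label{sec:test}

Only (R6) mentions $I$. In this section all processes are free of $I$. They have the form $mF$, where $m$ is a marking and $F\in\bF^\oplus$.

A \emph{position} is a pair $(m,t)\in\bZ^\oplus\times\bF$. It is \emph{redundant} if $mF\simeq mF'$ for some $F,F'$ with $t\in F$ and $t\notin F'$. The set of redundant positions is denoted by $\Red$. We regard positions as candidate equations and test them as in Fig.~\ref{fig:test}. Like the test of~\cite{He14}, this one involves no silent sequences.

\begin{figure}[ht]
\begin{center}
\begin{tabular}{|p{11cm}|}\hline
The position $(m,t)$ \textbf{passes the test against} a set $V$ of positions if:
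\begin{enumerate}
\item $m\ne\epsilon$; and
\item for every move $(t,Z,\gamma,S)$ with $Z\in m$, there is $t'\in S$ such that $((m/Z)\gamma,\,t')\in V$.
\end{enumerate}\\\hline
\end{tabular}
\end{center}
\caption{The test}\label{fig:test}
\end{figure}

We show that the test is sufficient for redundancy, and that it is necessary on small markings.

\subsection{Sufficiency of the Test}

Call a set $V$ of positions \emph{stable} if each of its members passes the test against $V$, and if $(m,t)\in V$ and $m\mid m'$ imply $(m',t)\in V$. The empty set is stable. So is the set of \emph{trivial} positions
\[
\Triv=\{(m,p_Y): Y\in m\},
\]
since the only moves for $p_Y$ are of type (M4), and these keep $Y$ and allow the flag $p_Y$ to be chosen again.

\begin{lemma}\label{lem:suff}
Let $V$ be stable. If $(m,t)\in V$ for every flag $t$ that occurs in exactly one of $F$ and $F'$, then $mF\simeq mF'$.
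\end{lemma}

\begin{proof}
Let $\mathcal R$ consist of all pairs $(mF,mF')$ satisfying the hypothesis. It is symmetric, and we show that it is a branching bisimulation. Let $mF\mathrel{\mathcal R}mF'$ and $mF\tr{\ell}\alpha$.

Let $G$ be the set of flags occurring in $F$, and $K$ the set of flags occurring in both $F$ and $F'$. Then $(m,t)\in V$ for all $t\in G\setminus K$. Consequently $mF'\Ta mK$ and $mF\mathrel{\mathcal R}mK$. Each nonempty answer below consists of this silent sequence and one transition of $mK$.

\emph{The rule is $t\tr{\tau}\epsilon$.} If $t\notin K$ or $t\in\alpha$, then $\alpha\mathrel{\mathcal R}mF'$ and the answer is empty. Otherwise answer by deleting $t$ from $K$. The two results differ in the flags of $G\setminus K$, so they are related.

\emph{The action is $b_t$.} Then $\alpha=mF$, and it suffices to find a $b_t$-loop at $mK$. There is one if $m\ne\epsilon$ or $t\in K$. In the remaining case $t\in G\setminus K$ and $(\epsilon,t)\in V$, which the test excludes.

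\emph{The rule is $Z\tr{\tau}H$.} Answer with $Z\tr{\tau}H\cup G$. The two results have the same marking, and the same flags occur in them.

\emph{The rule is (R4) or (R5), for $\mu=(t,Z,\gamma,S)$ and a set $H$.} Let $m'$ be the marking of $\alpha$. The flags occurring in $\alpha$ form the set $H^*=H\cup G$. We answer with a rule of the same type for the same move, so that the resulting marking is again $m'$. It remains to choose an admissible set.

If $H^*$ is admissible, choose $H^*$. The same flags then occur on both sides. Otherwise $H^*\cap S=\{t\}$, and $H^*\setminus\{t\}$ is admissible. Since $H\subseteq H^*$ is admissible, we have $t\notin H$, and so $t\in G$. If $t\in K$, choose $H^*\setminus\{t\}$. Again the same flags occur on both sides.

If $t\notin K$, then $(m,t)\in V$. There is $t'\in S$ with $(m',t')\in V$. For (R4) this is the test, and for (R5) we can take $t'=t$ because $m\mid m'$. Choose $H^*\setminus\{t\}$ if $t'=t$, and $H^*\cup\{t'\}$ if $t'\ne t$. The chosen set is admissible, and $t'$ is the only flag that occurs on exactly one side. So the results are related. \qed
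\end{proof}

Taking $V=\emptyset$ shows that flags are idempotent: $mF\simeq mF'$ whenever the same flags occur in $F$ and $F'$.

\subsection{Small Markings Behave Like Primes}

Define
\[
N=\min\{\,|m| : (m,t)\in\Red\setminus\Triv\,\},
\]
with $N=\infty$ if the set is empty. The next lemma takes the place of unique decomposition. It says that $\simeq$ determines every multiplicity smaller than $N$.

\begin{lemma}\label{lem:rigid}
If $m_1F_1\simeq m_2F_2$ and $m_1(Z)<m_2(Z)$, then $m_1(Z)\ge N$.
\end{lemma}

\begin{proof}
By (M4), every place can perform an action $a_\mu$ that no other constant can perform. Silent transitions create no places. Hence equivalent processes contain the same places, though perhaps with different multiplicities.

We have $m_2F_2\Ta Z^{m_2(Z)}$. The matching sequence from $m_1F_1$ therefore ends in a process $Z^iF$ with $i\le m_1(Z)<m_2(Z)$. Let $j$ be the least number such that
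\[
Z^jF\simeq Z^kF'\qquad\text{for some }k>j\text{ and some }F,F'\in\bF^\oplus .
\]
We have just seen that $j$ exists and $j\le m_1(Z)$. It suffices to find a state $q\in Q$ with $(Z^j,q)\in\Red$, since this position is not trivial and gives $N\le j$.

Fix $k,F,F'$ as displayed, and let $G$ be the set of flags occurring in $F$. By (R1), (R3) and the idempotence of flags,
\[
Z^kF'\;\Ta\;Z^{j+1}\;\tr{\tau}\;Z^j\bF\;\Ta\;Z^jG\;\simeq\;Z^jF\;\simeq\;Z^kF'.
\]
Lemma~\ref{lem:comp} gives $Z^{j+1}\simeq Z^j\bF$. Now consider how $Z^j\bF$ answers the transition $Z^{j+1}\tr{\tau}Z^j$. If the answer is empty, then $Z^j\simeq Z^j\bF$, and any state $q$ will do. Otherwise
\[
Z^j\bF\Ta\beta\tr{\tau}\beta',\qquad \beta\simeq Z^{j+1}\simeq Z^j\bF,\qquad \beta'\simeq Z^j .
\]
By the minimality of $j$, the process $\beta'$ cannot have fewer than $j$ copies of $Z$. So (R3) is not used in this answer. Thus $\beta=Z^jH$ and $\beta'=Z^j(H\setminus\{t\})$ for some $H\subseteq\bF$ and $t\in H$.

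Since $|Q|\ge2$, there is a state $q\ne t$. If $q\notin H$, then $Z^j\bF\simeq\beta$ shows that $(Z^j,q)$ is redundant. If $q\in H$, then $\beta'\simeq Z^j$ shows it. \qed
\end{proof}

We can now state the counterpart of He's observation on prime decompositions. A small marking takes no part in a state-preserving silent sequence.

\begin{lemma}\label{lem:prime}
Let $|m|\le N$. If $mF\Ta\beta$ and $\beta\simeq mF'$ for some $F'$, then $\beta=mF''$ with $F''\mid F$.
\end{lemma}

\begin{proof}
If the sequence used (R3) for a place $Z$, we would have $\beta(Z)<m(Z)\le N$, contrary to Lemma~\ref{lem:rigid}. So it only deletes flags. \qed
\end{proof}

\subsection{Necessity of the Test}

\begin{lemma}\label{lem:nec}
If $(m,t)\in\Red$ and $|m|\le N$, then $(m,t)$ passes the test against $\Red$.
\end{lemma}

\begin{proof}
Let $mF\simeq mF'$ with $t\in F$ and $t\notin F'$. The sequence $mF\Ta mt$ is matched by a silent sequence from $mF'$. By Lemma~\ref{lem:prime} this yields
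\[
mt\simeq mF_1\qquad\text{with }t\notin F_1 .
\]
If $m=\epsilon$, the left side can perform $b_t$ and the right side never can. So $m\ne\epsilon$.

Let $\mu=(t,Z,\gamma,S)$ be a move with $Z\in m$, and put $m'=(m/Z)\gamma$. The empty set is admissible, so $mt\tr{a_\mu}m't$. By Lemma~\ref{lem:prime}, the answer of $mF_1$ has the form
\[
mF_1\Ta mF_2\tr{a_\mu}\beta,\qquad t\notin F_2,\qquad\beta\simeq m't .
\]
Its last transition uses (R4) or (R5) for $\mu$. As $\gamma\ne Z$, we have $m'(Z)=m(Z)-1<N$. Rule (R5) would give $\beta(Z)=m(Z)>m'(Z)$, contrary to Lemma~\ref{lem:rigid}. Hence $\beta=m'F_2H$ for an admissible set $H$.

If $t\notin H$, then $t$ occurs in $m't$ and not in $\beta$, so $(m',t)\in\Red$. If $t\in H$, admissibility gives a flag $t'\in H\cap S$ with $t'\ne t$. This flag occurs in $\beta$ and not in $m't$, so $(m',t')\in\Red$. \qed
\end{proof}

\section{The Correctness of the Reduction}\label{sec:correct}

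\subsection{The Halting Case}

\begin{proposition}\label{prop:halt}
If $M$ halts, then every place and every flag is saturating.
\end{proposition}

\begin{proof}
Flags are idempotent, so we only consider places. Let $h$ be given by Lemma~\ref{lem:machine}, and define
\begin{align*}
V_1&=\{(m,q): q\in Q\text{ and }(m_0,q)\text{ has an infinite run for some }m_0\mid m\},\\
V_2&=\{(m,t): t\in\bF\text{ and }|m|>h\}.
\end{align*}
We claim that $V=V_1\cup V_2\cup\Triv$ is stable. It is closed under adding tokens, and all its markings are nonempty. Since $\Triv$ is stable, it remains to check the moves for $V_1$ and $V_2$.

Let $(m,q)\in V_1$, with $m_0$ as in the definition.
\begin{itemize}
\item For (M1), choose the second state of the infinite run. The second marking of that run divides the new marking, so the new position is in $V_1$.
\item For (M2), the place $Z\in\zero(q)$ does not occur in $m_0$. Hence $m_0\mid m/Z$, and $(m/Z,q)\in V_1$.
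\item For (M3), we have $\src(q)\in m_0$ and $Z\ne\src(q)$. Hence $(m/Z,p_{\src(q)})\in\Triv$.
\end{itemize}
Let $(m,t)\in V_2$. Move (M1) preserves the size, so we keep the flag and stay in $V_2$. Any other move leaves a marking $m/Z$ of size at least $h$ and allows every state as the next flag. Applying Lemma~\ref{lem:machine} to a divisor of $m/Z$ of size $h$ gives a state $q$ with $(m/Z,q)\in V_1$. This proves the claim.

Fix a place $Z$ and put $j=h+1$. By Lemma~\ref{lem:suff},
\begin{equation}\label{eq:absorb}
Z^jH\simeq Z^j\qquad\text{for every }H\subseteq\bF .
\end{equation}
Let $\mathcal S$ be the union of $\simeq$ with the pairs $(\alpha Z^{j+1},\alpha Z^j)$, for all $\alpha$, and their inverses. We show that $\mathcal S$ is a branching bisimulation.

A transition of $\alpha Z^j$ is answered by $\alpha Z^{j+1}\tr{\tau}\alpha Z^j$, followed by the same transition. For a transition of $\alpha Z^{j+1}$ there are three cases.
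\begin{itemize}
\item It is performed by $\alpha$, or by $Z$ using (R2) or (R5). Then $\alpha Z^j$ uses the same rule, and the results again have the form $\alpha'Z^{j+1}$ and $\alpha'Z^j$.
\item It is performed by $Z$ using (R3), and leads to $\alpha Z^jH$. By~\eqref{eq:absorb} this process is equivalent to $\alpha Z^j$, so the answer is empty.
\item It is performed by $Z$ using (R4), and leads to $\alpha Z^j\gamma H$. Then $\alpha Z^j$ reaches the very same process by (R5).
\end{itemize}
Therefore $Z^{j+1}\simeq Z^j$. \qed
\end{proof}

\subsection{The Nonhalting Case}

\begin{proposition}\label{prop:nonhalt}
Suppose that $M$ does not halt. Then $mF\simeq m'F'$ if and only if $m=m'$ and $(m,t)\in\Triv$ for every flag $t$ that occurs in exactly one of $F$ and $F'$.
\end{proposition}

\begin{proof}
The condition is sufficient by Lemma~\ref{lem:suff}. For necessity it is enough to prove $N=\infty$. Indeed, Lemma~\ref{lem:rigid} then gives $m=m'$, and every redundant position is trivial.

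Suppose that $N$ is finite. Call a position \emph{critical} if it belongs to $\Red\setminus\Triv$ and its marking has size $N$. Critical positions exist. Let $(m,t)$ be one. By Lemma~\ref{lem:nec} it passes the test against $\Red$, and in particular $m\ne\epsilon$. By the definition of $N$, a move of type (M2), (M3) or (M4) can be answered only with a trivial position, because it leaves $N-1$ tokens. We use this three times.
\begin{enumerate}
\item \emph{The flag $t$ is a state.} Otherwise $t=p_Y$ with $Y\notin m$. Apply (M4) to any $Z\in m$. The possible next flags are the states and $p_Y$, and none of them forms a trivial position with $m/Z$.
\item \emph{No place of $\zero(t)$ occurs in $m$.} Otherwise apply (M2) to such a place. All possible next flags are states, so no answer is trivial.
\item \emph{The place $\src(t)$ occurs in $m$.} Otherwise apply (M3) to any $Z\in m$. The possible next flags are the states and $p_{\src(t)}$, and again no answer is trivial.
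\end{enumerate}
So the transfer machine can take a step from $(m,t)$. The test for (M1) gives a state $q'\in\nxt(t)$ such that $(m,t)\to(m',q')$ and $(m',q')\in\Red$. Since $|m'|=N$ and $q'$ is a state, this position is critical too.

Repeating the argument produces an infinite run. By Lemma~\ref{lem:machine}, $M$ halts, a contradiction. \qed
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Consider the process $I$ of $\Delta_M$. Every process reachable from it contains at most one copy of $I$, and $U$ is unbounded from $I$.

If $M$ halts, every constant other than $I$ is saturating by Proposition~\ref{prop:halt}. If $M$ does not halt, $U$ is not saturating by Proposition~\ref{prop:nonhalt}. Proposition~\ref{prop:sat} now gives
\[
I\text{ is regular}\quad\Longleftrightarrow\quad M\text{ halts}.
\]
Thus regularity is $\Sigma^0_1$-hard. It is in $\Sigma^0_1$ by Corollary~\ref{cor:upper}. The restrictions stated in the theorem were checked for $\Delta_M$ in Section~\ref{sec:reduction}. \qed

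\section{Remark}\label{sec:remark}

\subsection{On Computing Finite Representations}

The refinement algorithms of~\cite{HJM96,He14,HH15} do more than decide a single equation. They compute a finite description of the whole congruence. No algorithm of this kind exists for normed BPP.

\begin{corollary}\label{cor:base}
No algorithm computes a base of $\simeq$ from a normed $\mathrm{BPP}$ system. It is also undecidable whether a given finite set of valid equations is a base.
\end{corollary}

\begin{proof}
Take $\Delta_M$ without $I$. Having the same marking is a congruence. By Propositions~\ref{prop:halt} and~\ref{prop:nonhalt}, it contains $\simeq$ exactly when $M$ does not halt. So any base contains an equation between different markings if and only if $M$ halts. This proves the first claim.

The equations $tt=t$ for $t\in\bF$ and $Zp_Z=Z$ for $Z\in\bZ$ are valid by Lemma~\ref{lem:suff}. They generate the relation described in Proposition~\ref{prop:nonhalt}. Hence they form a base if and only if $M$ does not halt. \qed
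\end{proof}

\begin{corollary}\label{cor:size}
No computable function of the instance bounds the number of states of the smallest finite-state equivalent of a regular normed $\mathrm{BPP}$ process.
\end{corollary}

\begin{proof}
Suppose there is one, and let $k$ be its value on $(\Delta_M,I)$. If $M$ halts, two of the reachable processes $U^0,\dots,U^k$ are equivalent. As in the proof of Proposition~\ref{prop:sat}, it follows that $U^{k+1}\simeq U^k$. If $M$ does not halt, then $U^{k+1}\not\simeq U^k$. Theorem~\ref{thm:chl} would therefore decide halting. \qed
\end{proof}

\subsection{Other Equivalences and Restrictions}

Since $\Delta_M$ has no infinite silent sequence, the undecidability result also holds for branching bisimilarity with explicit divergence. It carries over to every class containing normed BPP, in particular to unrestricted BPP and to normed PA.

The reduction does rely on the branching condition, and we make no claim about weak or delay bisimilarity. Under weak bisimilarity, for example, the defender could answer with $\{t,t'\}$ and then delete $t'$ silently, which would defeat the test.

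Silent transitions in $\Delta_M$ have two levels: a place turns into flags, and a flag disappears. We do not know whether branching regularity on normed BPP becomes decidable when every silent rule has the form $X\tr{\tau}\epsilon$.

\end{document}
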